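\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Fl\'orez--Forge theorem\\
on minimal non-orientable matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\footnotesize \noindent{\it Abstract:} Fl\'orez and Forge attached a
rank-three matroid to each permutation without fixed points, decided when it
is orientable, and so obtained minimal non-orientable matroids in finite
projective planes. We prove their theorem without pseudoline arrangements.
Non-orientability comes from counting the points on one side of a line.
Orientability, minimality and the embeddings all come from one list of
vectors.\par}

\thispagestyle{empty}

\section{Introduction}

Bland and Las Vergnas \cite{BLV} introduced orientability of matroids and
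showed that it has infinitely many excluded minors. Deciding it is NP-complete
already in rank three, by a theorem of Richter-Gebert \cite{RG}. A single small
matroid can be tested by solving the sign conditions on its circuits and
cocircuits (see \cite{DLMM}), but an infinite family calls for a uniform
argument.

Ziegler \cite{Z} found infinitely many minimal non-orientable matroids of rank
three, and asked for one inside the projective plane over each finite field
\cite[page 337]{OM}. The answer is due to Fl\'orez and Forge \cite{FF}. Their
main result \cite[Theorem 5]{FF} concerns a matroid $M(n,\sigma)$ built from a
permutation $\sigma$ without fixed points. This matroid is orientable exactly
when all cycles of $\sigma$ have length two, and each longer cycle gives a
minimal non-orientable restriction. Their proof passes to pseudolines by the
Folkman--Lawrence theorem \cite{FL}. It determines up to isomorphism the
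arrangements that represent all elements but one, and shows in three lemmas
that the last pseudoline could be added only if a cyclic permutation were
monotone. Four separate coordinate constructions then give the orientable case,
minimality, and two kinds of embedding. We know of no other earlier proof.

We prove the same theorem (Theorem \ref{main}) from the orthogonality of signed
circuits and cocircuits alone, with no topology and no classification of
arrangements. As in \cite{FF}, the obstruction is that a long cycle cannot
respect the order of the points on a line. We never construct that order,
however. We only count the points on the larger side of certain three-point
lines. The cycle makes all these counts equal, whereas a point lying between
two others makes two of them differ. One determinant calculation replaces the
four coordinate constructions, and it also gives the answer to Ziegler's
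question (Theorem \ref{planes}).

The minimal matroids in question are single-element deletions of the Reid cycle
matroids. As reported in \cite{FF}, the non-orientability of the latter was
conjectured by Kung \cite{K} and proved by McNulty \cite{Mc}. We do not use that
result, which is a consequence of Lemma \ref{cycle} below.

\section{Separation of points by lines}\label{separation}

In this section we extract from the definition of orientability the three facts
that we need. They are standard in the convexity theory of oriented matroids
(see \cite{LV,OM}), and we include their proof.

An \emph{orientation} of a matroid on $E$ assigns to each circuit and each
cocircuit a vector in $\{-1,0,1\}^E$ having that set as its support, subject to
the orthogonality condition:
\begin{itemize}
\item[(O)] if $U$ is the vector of a circuit and $V$ that of a cocircuit, then
the products $U(e)V(e)$, $e\in E$, either all vanish or include both $1$ and
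$-1$.
\end{itemize}
A matroid is \emph{orientable} if it has an orientation (see \cite{BLV} or
\cite[Section 3.4]{OM}). Matroids representable over $\mathbb Q$ are orientable,
and so are minors of orientable matroids. A non-orientable matroid is
\emph{minimal} if all its proper minors are orientable.

In a simple matroid of rank three we call the elements \emph{points} and the
rank-two flats \emph{lines}. Three distinct collinear points form a circuit,
and the cocircuits are the complements of the lines. Given an orientation, write
$V_L$ for the vector of the complement of a line $L$. The \emph{sides} of $L$
are the two sets, possibly empty, on which $V_L=1$ and $V_L=-1$. The line
\emph{separates} two points that lie on different sides. If $U$ is the vector of
a circuit $\{x,y,z\}$, we say that $y$ is \emph{between} $x$ and $z$ when
$U(x)=U(z)$.

\begin{lem}\label{between}
Let $H$ be a line of an orientable simple matroid of rank three. There is an
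orientation in which any three distinct collinear points $x,y,z$ have the
following properties.

(i) A line that meets $\{x,y,z\}$ exactly in $y$ separates $x$ from $z$ if and
only if $y$ is between $x$ and $z$.

(ii) If $y\in H$ and $x,z\notin H$, then $y$ is not between $x$ and $z$.

(iii) If $x,y,z\notin H$, then exactly one of them is between the other two.
\end{lem}

\begin{proof}
Reversing the sign of one element in all the vectors preserves (O), so we may
assume that $V_H=1$ outside $H$. Let $U$ be the vector of $\{x,y,z\}$. For a
line $L$ as in (i), condition (O) reads $U(x)V_L(x)=-U(z)V_L(z)$, which proves
(i). Taking $L=H$ gives (ii). In (iii), condition (O) for $U$ and $V_H$ says
that $U(x),U(y),U(z)$ are not all equal, so exactly two of them are equal.
\end{proof}

\section{Orientability of the matroids $M(n,\sigma)$}\label{orientability}

We now recall the matroids of \cite{FF}. Let $\sigma$ be a permutation without
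fixed points of a set $I$ with $n\ge2$ elements. The matroid $M(n,\sigma)$ is
simple and has rank three. Its $2n+2$ points are $c_0$, $c_1$ and the elements of
\[ A=\{a_i:i\in I\},\qquad B=\{b_i:i\in I\}. \]
Its collinear triples are the triples in $A$, the triples in $B$, and the sets
\[ \{a_i,b_i,c_0\},\qquad \{a_i,b_{\sigma(i)},c_1\}\qquad(i\in I), \]
which we call \emph{rungs}. Each rung is a line, and so is $\{c_0,c_1\}$.

The graph $G_\sigma$ on $A\cup B$ has one edge for each rung, joining its point
in $A$ to its point in $B$. Its components are cycles, one of length $2k$ for
each $k$-cycle of $\sigma$. Write $M_k$ for the matroid given by
$I=\mathbb Z_k$ and $\sigma(i)=i+1$. If $C$ is the vertex set of a $2k$-cycle of
$G_\sigma$, then the restriction of $M(n,\sigma)$ to $C\cup\{c_0,c_1\}$ is
isomorphic to $M_k$.

\begin{lem}\label{cycle}
For $k\ge3$, the matroid $M_k$ is not orientable.
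\end{lem}

\begin{proof}
Suppose that it is, and apply Lemma \ref{between} with $H=\{c_0,c_1\}$. Let
$T=\{a,b,c\}$ be a rung, with $a\in A$, $b\in B$ and $c\in H$. The other rungs
through $c$ match $A\setminus\{a\}$ with $B\setminus\{b\}$, and by (i) and (ii)
the line $T$ separates no matched pair. We may therefore define
\[ h(T)=\max_S|S\cap A|=\max_S|S\cap B|, \]
where $S$ runs over the two sides of $T$. By (i), two rungs through the same
point of $A$ split the rest of $A$ in the same way, so they have the same value
of $h$. The same goes for two rungs through a point of $B$. Since the graph of
$M_k$ is a single cycle, $h$ is constant.

By (iii) there are distinct $x,y,z\in A$ with $y$ between $x$ and $z$. A rung
$T_y$ through $y$ separates $x$ from $z$. Exchanging $x$ and $z$ if necessary,
we may assume that the side $S$ of $T_y$ containing $z$ has
$|S\cap A|=h(T_y)$. Let $T_x$ be a rung through $x$. For each $s\in S\cap A$,
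the point $y$ is between $x$ and $s$ by (i). Hence $x$ is not between $y$ and
$s$ by (iii), and $T_x$ does not separate $y$ from $s$ by (i). Thus
$(S\cap A)\cup\{y\}$ lies on one side of $T_x$. This gives $h(T_x)>h(T_y)$, a
contradiction.
\end{proof}

The next lemma provides every representation that we shall use. It merges the
additive and multiplicative coordinates of \cite[Lemma 7]{FF}, which are
instances of Zaslavsky's representations of gain-graph matroids \cite{Za}.

\begin{lem}\label{vectors}
Let $K$ be a field, and let $f(x)=ux+v$ with $u,v\in K$ and $u\ne0$. Let
$I\subseteq K$ be a set of $n\ge2$ elements, none of them fixed by $f$. Among
the vectors
\begin{gather*}
a_x=(x,1,0),\qquad b_x=(x,0,1)\qquad(x\in I),\\
c_0=(0,-1,1),\qquad c_1=(v,-u,1),
\end{gather*}
the dependent triples are exactly the triples of $a$'s, the triples of $b$'s,
the sets $\{a_x,b_x,c_0\}$, and the sets $\{a_x,b_{f(x)},c_1\}$ with
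$f(x)\in I$. In particular, if $f(I)=I$, the vectors represent $M(n,f|_I)$.
\end{lem}

\begin{proof}
Any two $a$'s span the plane where the third coordinate vanishes. This plane
contains all the $a$'s and none of the other vectors. The same holds for the
$b$'s and the second coordinate. The remaining triples have at most one $a$ and
at most one $b$, and their determinants are
\begin{gather*}
\det(a_x,b_y,c_0)=x-y,\qquad \det(a_x,b_y,c_1)=f(x)-y,\\
\det(a_x,c_0,c_1)=\det(b_x,c_0,c_1)=f(x)-x\ne0. \qedhere
\end{gather*}
\end{proof}

\begin{thm}[{Fl\'orez and Forge \cite[Theorem 5]{FF}}]\label{main}
For a permutation $\sigma$ of $n\ge2$ elements with no fixed point,
$M(n,\sigma)$ is orientable exactly when every cycle of $G_\sigma$ has length
four. If $C$ is the vertex set of a longer cycle, then
$M(n,\sigma)\mid(C\cup\{c_0,c_1\})$ is minimal non-orientable.
\end{thm}

\begin{proof}
If every cycle has length four, then up to relabelling $\sigma$ is the map
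$f(x)=-x$ on $I=\{\pm1,\ldots,\pm n/2\}$. By Lemma \ref{vectors},
$M(n,\sigma)$ is representable over $\mathbb Q$, hence orientable.

A cycle of length $2k\ge6$ gives a restriction isomorphic to $M_k$. By Lemma
\ref{cycle}, neither this restriction nor $M(n,\sigma)$ is orientable.

For minimality we show that $M_k/e$ and $M_k\setminus e$ are representable over
$\mathbb Q$ for every point $e$. The contraction is, because it has rank two.
For the deletion, note that the cyclic shift of the indices and the map
\[ a_i\mapsto a_{-i},\qquad b_i\mapsto b_{1-i},\qquad c_0\leftrightarrow c_1 \]
are automorphisms of $M_k$, and together they act transitively on the rungs.
Every point lies on a rung, so we may assume that $e$ lies on
$T=\{a_k,b_1,c_1\}$. Apply Lemma \ref{vectors} with $K=\mathbb Q$,
$I=\{1,\ldots,k\}$ and $f(x)=x+1$. The dependent triples of the resulting
vectors are those of $M_k$, with the sole exception of $T$. Omitting the vector
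$e$ therefore leaves a representation of $M_k\setminus e$.
\end{proof}

\section{Embeddings in finite projective planes}\label{embeddings}

In this section we deduce Theorems 6 and 8 of \cite{FF}. Let $\Pi_q$ be the
projective plane over $\mathbb F_q$. A simple matroid of rank three embeds in
$\Pi_q$ precisely when it is representable over $\mathbb F_q$.

For distinct elements $g_0,g_1$ of a finite group $\mathfrak G$, the matroid
$M(\mathfrak G,g_0,g_1)$ is defined like $M(n,\sigma)$, with $I=\mathfrak G$ and
with rungs $\{a_g,b_{gg_j},c_j\}$ for $g\in\mathfrak G$ and $j=0,1$. Thus
$M(\mathbb Z_k,0,1)=M_k$.

\begin{thm}\label{groups}
The matroid $M(\mathfrak G,g_0,g_1)$ is non-orientable exactly when
$g_0g_1^{-1}$ has order at least three.
\end{thm}

\begin{proof}
Renaming $b_{gg_0}$ as $b_g$ turns the matroid into $M(|\mathfrak G|,\sigma)$
with $\sigma(g)=g(g_0g_1^{-1})^{-1}$. The length of each cycle of $\sigma$ is the
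order of $g_0g_1^{-1}$, so Theorem \ref{main} applies.
\end{proof}

\begin{thm}\label{planes}
Let $q=p^t$, where $p$ is prime and $t\ge1$.

(i) If $p\ge3$, then $M_p$ is minimal non-orientable and embeds in $\Pi_p$.

(ii) If $m\ge3$ divides $q-1$, then $M_m$ is minimal non-orientable and embeds
in $\Pi_q$.

(iii) If $q\ge4$, then $M_{q-1}$ is minimal non-orientable and embeds in
$\Pi_q$, but not in $\Pi_{p^s}$ for any $s<t$.
\end{thm}

\begin{proof}
All these matroids are minimal non-orientable by Theorem \ref{main}. The
embeddings come from Lemma \ref{vectors}. For (i), take $K=I=\mathbb F_p$ and
$f(x)=x+1$. For (ii), take $K=\mathbb F_q$, an element $\zeta$ of order $m$ in
the cyclic group $\mathbb F_q^*$, the set $I$ of its powers, and $f(x)=\zeta x$.

The embedding in (iii) is the case $m=q-1$. In $M_{q-1}$ the point $c_0$ lies on
$q$ lines, namely $q-1$ rungs and $\{c_0,c_1\}$. For $s<t$, a point of
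$\Pi_{p^s}$ lies on only $p^s+1\le q/2+1<q$ lines.
\end{proof}

Theorem 8 of \cite{FF} is stated for odd $p$, a restriction that (ii) and (iii)
do not need. On the other hand, the value $q=3$ must be left out of its part
(iii), since $M_2$ is orientable. That plane is covered by (i). The remaining
plane $\Pi_2$ is the Fano matroid, which is well known to be minimal
non-orientable itself (see \cite[Section 4]{DLMM}). This accounts for every
prime power in Ziegler's question.

\section{Concluding remarks}

The proof of Lemma \ref{cycle} uses only a small part of an orientation.
Condition (O) is applied to three-element circuits and to $2k+1$ cocircuits, the
complements of the rungs and of $\{c_0,c_1\}$.

With $K=\mathbb C$, the proof of Theorem \ref{planes}(ii) also recovers the
observation in \cite{FF} that every $M_k$ is representable over the complex
numbers. The last section of \cite{FF} states, without proof, two analogues for
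infinite ground sets. We have considered finite matroids only.

\end{document}
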